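\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\syn}{syn}
\DeclareMathOperator{\Hom}{Hom}
\def\F{\mathbb F}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\newcommand{\gs}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{The chromatic number of Grassmann graphs: asymptotically optimal colourings from switched cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J_q(n,m,t)$ be the graph on the $m$-subspaces of $\F_q^n$ in which two
subspaces are adjacent when they meet in dimension at least $t$. We prove that,
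for all $n\geq4m$ and $1\leq t<m$, its chromatic number is
$(1+o(1))q^{(m-t)(n-m)}$ as $q\to\infty$, so that the clique bound is
asymptotically exact. For every $q$, the clique bound is exact up to a factor
$5/2$ once $n\geq4m+6\log_2n+18$. The previous general upper bound, due to
D'haeseleer, Pavese, Santonastaso and Taranchuk, loses a factor $n^{m-t}$, and
these authors asked whether it can be reduced or removed. Our colour classes are
cones whose components are syndrome classes of Gabidulin codes and can be
switched independently of each other. For $2m\leq n<4m$ we obtain weaker bounds,
and in most of this range the leading constant remains undetermined.
\end{abstract}

\section{Introduction}

The Grassmann graph has the $m$-dimensional subspaces of $\F_q^n$ as vertices,
two of them being adjacent when they share a hyperplane. For $1\leq t<m$, its
$(m-t)$-th power $J_q(n,m,t)$ joins two distinct subspaces when they meet in
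dimension at least $t$. The independent sets of $J_q(n,m,t)$ are the
constant-dimension codes of random network coding \cite{KK}, and its chromatic
number $\chi$ is the least number of such codes into which the Grassmannian can
be partitioned. By duality it suffices to consider $n\geq2m$. The subspaces
through a given $t$-subspace form a clique, whence
\begin{equation}\label{eq:clique}
 \chi\geq\omega:=\gs{n-t}{m-t}.
\end{equation}
Equality means that the Grassmannian splits into $q$-Steiner systems.

For $m=2$ such a splitting is a line parallelism. Examples were constructed in
\cite{Baker,Beutelspacher,Denniston,XuFeng}, and the chromatic number for $q=2$
and odd $n$ was found in \cite{Meszka}. For general $m$ much less is known. When
$q,m,t$ are fixed and $n\to\infty$, the theorem of Pippenger and Spencer
\cite{PS} gives $\chi=(1+o(1))\omega$. That theorem concerns hypergraphs of
bounded uniformity, and it does not apply when $q$ or $m$ grows.

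In the analogous problem for sets, the colouring of Graham and Sloane \cite{GS}
determines the chromatic number of the Johnson graph up to a factor $2$. Its
$q$-analogue, due to D'haeseleer and Taranchuk \cite{DT}, gives
$\chi\leq\gs n1$ for $t=m-1$, which is about $q^{m-1}\omega$. See \cite{HKT} for
related work on $q=2$. More recently D'haeseleer, Pavese, Santonastaso and
Taranchuk \cite{DPST} used maximum rank distance (MRD) codes to show that
\begin{equation}\label{eq:DPST}
 \chi\leq(1+o(1))\,n^{m-t}q^{(m-t)(n-m)},
\end{equation}
where $o(1)$ refers to $n\to\infty$. This fixes the order of $\chi$ as a function
of $q$, but not its leading constant. In their concluding section they ask whether
the factor $n^{m-t}$ can be improved, or even eliminated, in some ranges of the
parameters.

Here we eliminate it for $m$ up to about $n/4$ and for every $t$. Our main
result, Theorem \ref{thm:main}, states that for $n\geq4m$
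\[
 \chi\leq(1+4\delta)\,q^{(m-t)(n-m)}\prod_{i=1}^m(1-q^{-i})^{-1},
\]
provided that an explicit quantity $\delta$ is at most $1/10$. This quantity is
small if $q$ is large, or if $n-4m$ is large compared with $\log n$. It follows
that $\chi=(1+o(1))\omega$ as $q\to\infty$ for all $n\geq4m$, and that
$\chi<\frac52\omega$ for all $q$ once $n\geq4m+6\log_2n+18$ (Corollary
\ref{cor:main}). For $t=1$ the threshold $4m$ drops to $3m$. For $n\geq3m$ and
arbitrary $t$ we replace $n^{m-t}$ by $\min\{m-t,t\}+1+o(1)$ as $q\to\infty$.

One step of the proof draws on the construction of non-additive sum-rank
metric codes by Bartoli, Grimaldi and Longobardi \cite{BGL}. Their codes are
cones: the vertex is the kernel of a syndrome map, and the base is an exterior
set. The cones are made of components which can be switched for others, and the
base is exterior because the root spaces of a skew polynomial in the different
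blocks cannot jointly exceed its degree. We adapt this last argument. Our colour classes are also cones, with
syndrome classes in the place of their norm components. The base consists of
subspaces that split into two blocks, and the root-space bound makes it exterior
(Theorem \ref{thm:exterior}). Our switching has a different purpose. Many cones are
chosen at random, and their components are switched so that the cones become
disjoint and cover the Grassmannian, except for a small part that is coloured
greedily.

Some further ingredients have earlier sources. Graphs of linearized polynomials
were introduced as subspace codes in \cite{KK,SKK}. Single codes are built from
two blocks and a rank-metric code in \cite{GLT,HK}, and line colourings are lifted
to higher dimension in \cite{XuFeng}. The passage from a multiple cover to a
colouring is the argument known for lexicographic products of graphs
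\cite{Stahl}.

Section \ref{sec:prel} fixes the notation, and Section \ref{sec:mrd} recalls the
colouring by lifted MRD codes. Cones and switching are introduced in Section
\ref{sec:cones}, and the exterior sets are constructed in Section \ref{sec:geo}.
Section \ref{sec:col} proves the main theorem. Section \ref{sec:small} deals with
$n<4m$.

\section{Preliminaries and Notation}\label{sec:prel}

Throughout, $V$ is an $n$-dimensional vector space over $\F_q$, the integers $m,t$
satisfy $1\leq t<m\leq n/2$, and
\[
 r=m-t,\qquad k=n-m,\qquad \chi=\chi(J_q(n,m,t)).
\]
Dimensions and linear maps are over $\F_q$. Put
$\gamma_a=\prod_{i=1}^a(1-q^{-i})$. This sequence decreases, and
$\gamma_a\geq1-q^{-1}-q^{-2}\geq1/4$ by Euler's pentagonal number theorem. From
the product formula for Gaussian coefficients,
\begin{equation}\label{eq:gauss}
 \gs{a+b}{a}=\frac{q^{ab}}{\gamma_a}\prod_{i=1}^a(1-q^{-b-i})
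 \leq\frac{q^{ab}}{\gamma_a}\leq4q^{ab}.
\end{equation}
Since $m\geq2$, the graph $J_q(n,m,t)$ has at most $q^{mn}$ vertices.

Let $K$ be a finite extension of $\F_q$ and let $\sigma:x\mapsto x^q$. A skew
polynomial $g=\sum_ig_iY^i\in K[Y;\sigma]$ acts on $K$ as the linear map
$g(x)=\sum_ig_ix^{q^i}$. We need the root-space bound in a single norm class
only, where it is elementary and holds also for $q=2$.

\begin{prop}\label{prop:roots}
\begin{enumerate}
\item[$(i)$] If $g\neq0$, then $\dim\ker g\leq\deg g$.
\item[$(ii)$] Let $A\leq K$ have dimension $a\leq d$. Every linear map $A\to K$
is induced by exactly $|K|^{d-a}$ skew polynomials of degree less than $d$.
\end{enumerate}
\end{prop}

\begin{proof}
The kernel of $g$ is the set of roots of an ordinary polynomial of degree
$q^{\deg g}$, which gives $(i)$. Hence the $|K|^a$ skew polynomials of degree less
than $a$ induce distinct maps on $A$, and so they induce all linear maps $A\to K$.
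Restriction to $A$ is therefore a surjective homomorphism on the polynomials of
degree less than $d$, and $(ii)$ follows.
\end{proof}

We also use Chernoff's inequality \cite[Theorem 4.5]{MU}: if $S$ is a sum of
independent $0/1$ random variables with mean $\mu$, and $0<\delta<1$, then
\begin{equation}\label{eq:chernoff}
 \Pr\bigl(S\leq(1-\delta)\mu\bigr)\leq e^{-\delta^2\mu/2}.
\end{equation}
Our error terms are expressed through
\[
 \delta(s)=n\sqrt{\ln q}\;q^{-(s+1)/2},\qquad s=0,1,2,\ldots
\]

\section{The colouring by lifted MRD codes}\label{sec:mrd}

The following is the syndrome map of a Gabidulin code \cite{Delsarte,Gabidulin}.

\begin{lem}\label{lem:syn}
Let $E,F$ be vector spaces with $r\leq a=\dim E\leq b=\dim F$. There is a
surjective linear map
\[
 \syn:\Hom(E,F)\longrightarrow F^r
\]
such that $\dim\ker(f-f')<a-r$ whenever $f\neq f'$ and $\syn(f)=\syn(f')$.
\end{lem}

\begin{proof}
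Identify $F$ with $\F_{q^b}$ and $E$ with a subspace of it. By Proposition
\ref{prop:roots}, each $f$ is induced by a unique skew polynomial
$\sum_{i<a}f_iY^i$. Put $\syn(f)=(f_{a-r},\ldots,f_{a-1})$. Two maps with the same
syndrome differ by a polynomial of degree less than $a-r$.
\end{proof}

For $f\in\Hom(E,F)$ let $\Gamma(f)=\{x+f(x):x\in E\}\leq E\oplus F$. These graphs
are exactly the complements of $F$, and
\begin{equation}\label{eq:graphs}
 \dim(\Gamma(f)\cap\Gamma(f'))=\dim\ker(f-f').
\end{equation}
The graphs with syndrome zero form a \emph{lifted Gabidulin code} \cite{SKK}. It
consists of $q^{(a-r)b}$ subspaces of dimension $a$, any two of which meet in
dimension less than $a-r$.

If $V=E\oplus F$ with $\dim E=m$, the syndrome colours the complements of $F$
properly with $q^{rk}$ colours. The bound \eqref{eq:DPST} comes from doing this
on every Schubert cell, with about $n^r$ disjoint sets of colours. A routine
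covering argument already gives a quadratic factor.

\begin{prop}\label{prop:quadratic}
For all $n\geq2m$ we have $\chi\leq3mn\,q^{rk}$.
\end{prop}

\begin{proof}
Choose $3mn$ subspaces of dimension $k$ independently and uniformly. By
\eqref{eq:gauss}, a given vertex fails to be a complement of any specified one of
them with probability at most $1-\gamma_m\leq q^{-1}+q^{-2}\leq q^{-2/5}$. Since
$q^{mn}q^{-6mn/5}<1$, for some choice every vertex is a complement of at least
one of them. Use $q^{rk}$ new colours for each chosen subspace.
\end{proof}

The vertices left out by one subspace $F$ are a small fraction of all vertices
when $q$ is large, but they still contain cliques of size $\omega$. To approach
\eqref{eq:clique} they must therefore share their colours with the other vertices.

\section{Cones and the syndrome map}\label{sec:cones}

From now on we fix a decomposition
\[
 V=U\oplus W,\qquad u=\dim U\geq m,\qquad w=\dim W,
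\]
with projection $\pi:V\to W$. The \emph{type} of a vertex $X$ is $\dim(X\cap U)$.
A vertex is \emph{split} if it has the form $P=A\oplus B$ with $A\leq U$ and
$B\leq W$. The \emph{cell} over $P$ is
\[
 \cC(P)=\{X:X\cap U=A,\ \pi(X)=B\}.
\]
The cells partition the vertex set. The members of $\cC(P)$ correspond bijectively
to the maps $f\in\Hom(B,U/A)$, through
\[
 X_f=\{x+y:x\in B,\ y\in U,\ y+A=f(x)\}.
\]

\begin{lem}\label{lem:cells}
\begin{enumerate}
\item[$(i)$] If $X\in\cC(P)$ and $X'\in\cC(P')$, then
$\dim(X\cap X')\leq\dim(P\cap P')$.
\item[$(ii)$] If $P$ has type $j\leq t$, then $\cC(P)$ is the disjoint union of
$b_j=q^{r(u-j)}$ independent sets of $J_q(n,m,t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $P=A\oplus B$ and $P'=A'\oplus B'$. The restriction of $\pi$ to $X\cap X'$
has kernel $A\cap A'$ and image inside $B\cap B'$. As
$P\cap P'=(A\cap A')\oplus(B\cap B')$, this proves $(i)$.

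In the same way, $\dim(X_f\cap X_{f'})=j+\dim\ker(f-f')$. Since
$r\leq m-j\leq u-j$, Lemma \ref{lem:syn} applies to $\Hom(B,U/A)$. There are
$q^{r(u-j)}$ syndromes. If $f\neq f'$ have the same syndrome, then
$\dim(X_f\cap X_{f'})<j+(m-j-r)=t$.
\end{proof}

We call these $b_j$ sets the \emph{components} over $P$. They are the cosets of
the kernel of the syndrome map.

\begin{defn}
A set $\cE$ of split vertices of type at most $t$ is \emph{exterior} if
$\dim(P\cap P')<t$ for all distinct $P,P'\in\cE$. A \emph{cone} with base $\cE$ is
a union of components, containing at most one component over each $P\in\cE$ and
no others.
\end{defn}

By Lemma \ref{lem:cells}, every cone with an exterior base is an independent set.
In particular, the component over any point of the base can be switched for any
other component over that point, whatever is done at the remaining points.

\begin{prop}\label{prop:switch}
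Let $\cE_1,\ldots,\cE_N$ be exterior sets such that every split vertex of type
$j\leq t$ belongs to $\cE_i$ for at least $b_j$ indices $i$. Then the vertices of
type at most $t$ can be properly coloured with $N$ colours.
\end{prop}

\begin{proof}
For each split vertex $P$ of type $j\leq t$, assign to the $b_j$ components over
$P$ distinct indices $i$ with $P\in\cE_i$. The components that receive the index
$i$ form a cone with base $\cE_i$.
\end{proof}

\section{The geometric setting}\label{sec:geo}

We now need exterior sets that are dense in all the types $0,\ldots,t$ at once.
In this section $s\geq0$ is an integer and
\begin{equation}\label{eq:cond}\tag{$\ast$}
 u=m+s,\qquad w=\kappa+z,\qquad \kappa\geq m+2s,
\end{equation}
where either $z\geq2m$, or $t=1$ and $z=m$. Let $K=\F_{q^\kappa}$ and $Z=\F_q^z$,
and identify $W$ with $Z\times K$. Fix an injective linear map
$\varepsilon:U\to K$.

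For $0\leq j\leq t$, fix a set $\cD_j$ of $(m-j)$-subspaces of $Z$, any two of
which meet in dimension less than $t-j$, with
\begin{equation}\label{eq:Dj}
 |\cD_j|=q^{(t-j)(z-m+j)}.
\end{equation}
If $z\geq2m$, a lifted Gabidulin code with $a=m-j$ and $b=z-m+j$ has these
properties. If $t=1$ and $z=m$, then \eqref{eq:Dj} asks for a single subspace, for
both $j=0$ and $j=1$. In either case $\cD_t$ has just one element.

Let $\iota:Z\to K$ be a linear map. For a monic $g\in K[Y;\sigma]$ of degree $t$
and a subspace $D\leq Z$, put
\[
 A_g=\{y\in U:g(\varepsilon y)=0\},\qquad
 B_{g,D}=\{(x,g(\iota x)):x\in D\}\leq W.
\]
By Proposition \ref{prop:roots}, $j=\dim A_g$ is at most $t$. Call the pair
$(g,D)$ \emph{admissible} if $D\in\cD_j$ and
\begin{equation}\label{eq:adm}
 \iota x\notin\varepsilon A_g\qquad\text{for every nonzero }x\in D.
\end{equation}
We define
\[
 \cE(\iota)=\{A_g\oplus B_{g,D}:(g,D)\text{ admissible}\}.
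\]
Thus the same polynomial gives the block in $U$ through its roots and the block in
$W$ through its values.

\begin{thm}\label{thm:exterior}
Distinct admissible pairs give split vertices which meet in dimension less than
$t$. In particular, these vertices are distinct, and $\cE(\iota)$ is an exterior
set.
\end{thm}

\begin{proof}
Let $(g,D)$ and $(g',D')$ be admissible, and suppose that the corresponding split
vertices meet in dimension at least $t$. The space $B_{g,D}\cap B_{g',D'}$ projects
isomorphically onto
\[
 I=\{x\in D\cap D':g(\iota x)=g'(\iota x)\},
\]
so that
\begin{equation}\label{eq:sum}
 \dim(A_g\cap A_{g'})+\dim I\geq t.
\end{equation}
The polynomial $g-g'$ vanishes on $\varepsilon(A_g\cap A_{g'})$ and on $\iota I$.
By \eqref{eq:adm}, the map $\iota$ is injective on $I$ and these two subspaces of
$K$ meet trivially. Hence $\dim\ker(g-g')\geq t$. But $g$ and $g'$ are monic of
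degree $t$, so $g-g'$ has degree less than $t$. Proposition \ref{prop:roots} forces
$g=g'$.

Consequently $A_g=A_{g'}$, of dimension $j$ say, and both $D$ and $D'$ belong to
$\cD_j$. By \eqref{eq:sum} we have $\dim(D\cap D')\geq t-j$, and therefore $D=D'$.
\end{proof}

Now choose $\iota\in\Hom(Z,K)$ and $\alpha\in\mathrm{GL}(W)$ independently and
uniformly at random, and put
\[
 \cE=\{A\oplus B:A\oplus\alpha(B)\in\cE(\iota)\}.
\]
This is again an exterior set.

\begin{lem}\label{lem:density}
Let $\eta=q^{-s}/(q-1)$. Every split vertex of type $j\leq t$ belongs to $\cE$ with
probability at least
\[
 (1-\eta)^2\,\gamma_m\,q^{-r(w-m+j)}.
\]
\end{l}

\begin{proof}
Let the vertex be $A\oplus B$. We first count the monic $g$ of degree $t$ with
$A_g=A$. By Proposition \ref{prop:roots}, exactly $q^{\kappa(t-j)}$ monic
polynomials of degree $t$ vanish on $\varepsilon A$. If $A<A^+\leq U$ and
$\dim A^+=j+1$, then at most $q^{\kappa(t-j-1)}$ of them vanish on
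$\varepsilon A^+$; none does if $j=t$. There are fewer than
$q^u/(q-1)\leq\eta q^\kappa$ such subspaces $A^+$. Hence $A_g=A$ for at least
$(1-\eta)q^{\kappa(t-j)}$ polynomials $g$, and these do not depend on $\iota$.

For $x\neq0$, the probability that $\iota x\in\varepsilon A$ is $q^{j-\kappa}$. A
subspace $D\in\cD_j$ has fewer than $q^{m-j}/(q-1)$ subspaces of dimension one. So
it violates \eqref{eq:adm} with probability at most $q^{m-\kappa}/(q-1)\leq\eta$.
By Theorem \ref{thm:exterior} and \eqref{eq:Dj}, the expected number of $B'\leq W$
with $A\oplus B'\in\cE(\iota)$ is therefore at least
\[
 (1-\eta)^2q^{\kappa(t-j)}q^{(t-j)(z-m+j)}=(1-\eta)^2q^{(t-j)(w-m+j)}.
\]
Finally, $\alpha(B)$ is independent of $\iota$ and uniformly distributed among the
$(m-j)$-subspaces of $W$. By \eqref{eq:gauss}, there are at most
$q^{(m-j)(w-m+j)}/\gamma_m$ of these. Dividing gives the claim.
\end{proof}

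\begin{remark}\label{rem:balance}
When $j$ increases by one, both this probability bound and the number $b_j$ of
components are divided by $q^r$. Indeed $(u-j)+(w-m+j)=k$, so that
\[
 q^{-r(w-m+j)}=b_j\,q^{-rk}.
\]
For this reason a single number of colours suits all the types $j\leq t$.
\end{remark}

\section{The family of colourings}\label{sec:col}

The vertices of type greater than $t$ lie in no cone, but few colours are needed
for them.

\begin{lem}\label{lem:high}
Let $s\geq0$, $u=m+s$ and $w\geq2m+s$. The vertices of type greater than $t$ can be
properly coloured with at most $228\,q^{rk-s-1}$ colours.
\end{lem}

\begin{proof}
Fix a vertex $X$ of type $j>t$. We count the vertices $X'$ of type $j$ with
$\dim(X\cap X')\geq t$, including $X$ itself. Each of them contains a $t$-subspace
$T\leq X$. Put $i=\dim(T\cap U)$ and $c=j-i$, so that $c\geq j-t$ and $t-i\leq c$.
The subspace $T+(X'\cap U)$ of $X'$ has dimension $t+c$, and in particular
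$c\leq r$. For a given $c$, choose in turn $T\cap U$, $T$, $X'\cap U$ and $X'$. By
\eqref{eq:gauss}, the number of possibilities is at most
\[
 \gs ji\gs{m-i}{t-i}\gs{u-i}{c}\gs{n-t-c}{r-c}
 \leq256\,q^{ic+(t-i)r+c(u-j)+(r-c)k}.
\]
The exponent is at most $rk-c(k-u-r+c)$. Moreover,
$k-u-r=w-2m+t\geq s+1$ and $c\geq1$. Put $y=q^{-s-2}\leq1/4$. Then there are at
most $256\,q^{rk}\sum_{c\geq j-t}y^c$ vertices $X'$, and the greedy algorithm
colours the vertices of type $j$ with at most that many colours. Using disjoint
sets of colours for different $j$, we need at most
\[
 256\,q^{rk}\frac{y}{(1-y)^2}\leq456\,q^{rk}y\leq228\,q^{rk-s-1}
\]
colours in total.
\end{proof}

\begin{prop}\label{prop:round}
Let $s\geq0$, $u=m+s$, $w\geq2m+s$, and assume $\delta=\delta(s)\leq1/10$. Let
$\rho>0$. Suppose that some random exterior set contains each split vertex of type
$j\leq t$ with probability at least $\rho\,q^{-r(w-m+j)}$. Then
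\[
 \chi\leq\left(\frac1{\rho(1-\delta)}+2\delta\right)q^{rk}.
\]
\end{prop}

\begin{proof}
Take $N=\lceil q^{rk}/(\rho(1-\delta))\rceil$ independent copies of the random set.
Fix a split vertex of type $j\leq t$, and let $S$ be the number of copies
containing it. By Remark \ref{rem:balance}, the mean $\mu$ of $S$ satisfies
$(1-\delta)\mu\geq b_j$. Also $b_j\geq q^{u-t}\geq q^{s+1}$. Hence
\eqref{eq:chernoff} gives
\[
 \Pr(S<b_j)\leq e^{-\delta^2q^{s+1}/2}=q^{-n^2/2}.
\]
There are at most $q^{mn}$ split vertices, and $n=u+w\geq3m$. So with positive
probability the hypothesis of Proposition \ref{prop:switch} holds. Thus $N$ colours
suffice for the vertices of type at most $t$.

Rounding up in the definition of $N$ costs at most $1\leq\delta q^{rk}$ colours,
since $k\geq s+1$. As $n\geq6$, we have
\begin{equation}\label{eq:delta2}
 \delta^2\geq24\,q^{-s-1}.
\end{equation}
By Lemma \ref{lem:high}, the remaining vertices need at most
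$10\delta^2q^{rk}\leq\delta q^{rk}$ further colours.
\end{proof}

\begin{thm}\label{thm:main}
Let $1\leq t<m$, $n\geq4m$ and $s=\lfloor(n-4m)/3\rfloor$. If
$\delta=n\sqrt{\ln q}\,q^{-(s+1)/2}$ is at most $1/10$, then
\[
 \chi(J_q(n,m,t))\leq(1+4\delta)\,\frac{q^{(m-t)(n-m)}}{\gamma_m}.
\]
\end{thm}

\begin{proof}
Take $u=m+s$, $\kappa=m+2s$ and $z=n-2m-3s\geq2m$. Then \eqref{eq:cond} holds and
$w\geq2m+s$. By Lemma \ref{lem:density}, Proposition \ref{prop:round} applies with
$\rho=(1-\eta)^2\gamma_m$. By \eqref{eq:delta2} we have
$\eta\leq2q^{-s-1}\leq\delta/4$, and so
\[
 \frac1{(1-\eta)^2(1-\delta)}\leq\frac1{1-3\delta/2}\leq1+2\delta.
\]
Since $\gamma_m\leq1$, the assertion follows.
\end{proof}

\subsection{Comparison with the clique bound}

\begin{cor}\label{cor:main}
Let $1\leq t<m$ and $\omega=\gs{n-t}{m-t}$.
\begin{enumerate}
\item[$(i)$] If $n,m,t$ are fixed and $n\geq4m$, then, as $q\to\infty$,
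\[
 \chi(J_q(n,m,t))=(1+o(1))\,\omega=(1+o(1))\,q^{(m-t)(n-m)}.
\]
\item[$(ii)$] If $n\geq4m+6\log_2n+18$, then, for every prime power $q$,
\[
 \omega\leq\chi(J_q(n,m,t))<\tfrac52\,\omega.
\]
\item[$(iii)$] Fix a real number $C>4$. Along every sequence of parameters with
$n\geq Cm$ and $q^{m-t}\to\infty$, we have $\chi(J_q(n,m,t))/\omega\to1$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:gauss}, $\omega\geq(1-q^{-k})q^{rk}/\gamma_r$. Hence, whenever Theorem
\ref{thm:main} applies,
\begin{equation}\label{eq:ratio}
 1\leq\frac\chi\omega\leq\frac{1+4\delta}{1-q^{-k}}
 \prod_{i=r+1}^m(1-q^{-i})^{-1}.
\end{equation}
The product is at most $(1-q^{-r})^{-1}$. It is also less than
$\prod_{i\geq2}(1-2^{-i})^{-1}<1.74$. Moreover,
\begin{equation}\label{eq:deltabound}
 \delta\leq n\,2^{-s/2}\cdot\sqrt{(\ln q)/q}.
\end{equation}
Assertion $(i)$ follows at once.

In case $(ii)$ we have $s\geq2\log_2n+16/3$, so
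$\delta\leq2^{-8/3}e^{-1/2}<1/10$. As $k>18$, the right-hand side of
\eqref{eq:ratio} is less than $1.4\cdot1.74/(1-2^{-18})<5/2$.

In case $(iii)$ we have $s\geq(1-4/C)n/3-1$. So $n2^{-s/2}$ is bounded and tends to
zero as $n\to\infty$, while $(\ln q)/q$ is bounded and tends to zero as
$q\to\infty$. Since $q^r\to\infty$ implies $q+n\to\infty$, inequality
\eqref{eq:deltabound} gives $\delta\to0$. As $k\geq r$, the other factors in
\eqref{eq:ratio} tend to $1$.
\end{proof}

\begin{remark}
Each $t$-subspace lies in $\omega$ vertices, and these have distinct colours. So
the average colour class covers a proportion $\omega/\chi$ of the $t$-subspaces,
each of them once. In cases $(i)$ and $(iii)$, all but a vanishing proportion of
the classes therefore cover all but a vanishing proportion of the $t$-subspaces.
The colourings are thus approximate large sets of $q$-Steiner systems, whose block
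dimension may be proportional to $n$.
\end{remark}

\begin{remark}
Taking orthogonal complements replaces $m$ by $n-m$ and preserves $m-t$. Hence our
bounds also apply when $m\geq3n/4$.
\end{remark}

\section{The case \texorpdfstring{$n<4m$}{n<4m}}\label{sec:small}

For $t=1$ the colour classes are partial spreads, and the second alternative in
\eqref{eq:cond} lowers the threshold.

\begin{prop}\label{prop:t1}
Let $t=1$, $n\geq3m$ and $s=\lfloor(n-3m)/3\rfloor$. If $\delta=\delta(s)\leq1/10$,
then $\chi\leq(1+4\delta)q^{rk}/\gamma_m$.
\end{prop}

\begin{proof}
Take $u=m+s$, $z=m$ and $\kappa=n-2m-s\geq m+2s$. Then \eqref{eq:cond} holds and
$w\geq2m+s$, so the proof of Theorem \ref{thm:main} applies unchanged.
\end{proof}

For general $t$ there is no room for the field $K$ of Section \ref{sec:geo}. One
can still build an exterior set for each type separately.

\begin{prop}\label{prop:3m}
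Let $n\geq3m$, $s=\lfloor(n-3m)/2\rfloor$ and $h=\min\{r,t\}+1$. If
$\delta=\delta(s)\leq1/10$, then
\[
 \chi\leq(1+4\delta)\,h\,\frac{q^{rk}}{\gamma_m^2}.
\]
\end{prop}

\begin{proof}
Take $u=m+s$, so that $w\geq2m+s$. For each $j\leq t$, choose independent uniformly
random decompositions $U=E_0\oplus F_0$ and $W=E_1\oplus F_1$, with $\dim E_0=j$
and $\dim E_1=m-j$. Since $\dim F_1=w-m+j\geq u$, there is an injective linear map
$\theta:F_0\to F_1$, and Lemma \ref{lem:syn} gives a syndrome map on
$\Hom(E_0\oplus E_1,F_1)$. Choose a syndrome $v\in F_1^r$ uniformly at random. Let
$\cE_j$ consist of the split vertices $\Gamma(f_0)\oplus\Gamma(f_1)$, with
$f_i\in\Hom(E_i,F_i)$, for which the map
\[
 f:x_0+x_1\longmapsto\theta(f_0(x_0))+f_1(x_1)
\]
has syndrome $v$. The map $f$ determines the pair $(f_0,f_1)$, and $\ker(f-f')$
contains $\ker(f_0-f_0')\oplus\ker(f_1-f_1')$. By \eqref{eq:graphs} and Lemma
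\ref{lem:syn}, the set $\cE_j$ is exterior. By \eqref{eq:gauss}, it contains a
given split vertex of type $j$ with probability at least
$\gamma_m^2q^{-r(w-m+j)}$.

Split vertices of types $j$ and $j'$ meet in dimension at most $m-|j-j'|$. Hence
the union of the $\cE_j$ over a residue class modulo $r+1$ is exterior. The
integers $0,\ldots,t$ fall into $h$ such classes. Choose one of them uniformly at
random, and apply Proposition \ref{prop:round} with $\rho=\gamma_m^2/h$.
\end{proof}

In particular, for the Grassmann graph itself and fixed $n\geq3m$, we obtain
$\chi\leq(2+o(1))\omega$ as $q\to\infty$. For $2m\leq n<3m$ we have only
Proposition \ref{prop:quadratic}, which improves the order of \eqref{eq:DPST} in
$n$ when $m-t\geq3$. We do not know whether $\chi/\omega$ is bounded by an absolute
constant in this range.

\end{document}
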